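\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tR}{\widetilde{\mathcal R}}

\begin{document}

\title{Connected components of residueless strata in covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee classified the connected components of strata of residueless meromorphic differentials. In genus at least three, the non-hyperelliptic components correspond bijectively to those of the ambient stratum. We prove that this remains true in every covering space of the ambient stratum. Equivalently, the inclusion of each non-hyperelliptic residueless component is surjective on orbifold fundamental groups. In particular, forcing all residues to vanish does not change the monodromy in the mapping class group.
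\end{abstract}

\maketitle

\section{Introduction}

This paper compares the loops in a stratum of meromorphic differentials with the loops along which all residues vanish. We show that in genus at least three, apart from hyperelliptic components, every loop of the first kind is homotopic to one of the second kind.

Let $\mu=(a_1,\dots,a_m,-b_1,\dots,-b_n)$ be a partition of $2g-2$ with $m,n\geq1$, $a_i\geq1$ and $b_j\geq2$. We write $\cH_g(\mu)$ for the stratum of meromorphic differentials with labeled zeroes and poles of these orders. For a partition $P$ of the poles into \emph{classes}, the \emph{generalized stratum} $\cH^P_g(\mu)$ is the locus where the residues in each class add up to zero. The finest partition gives the \emph{residueless stratum} $\cR_g(\mu)$, of dimension $2g+m-1$ and codimension $n-1$. Coverings and fundamental groups are taken in the orbifold sense.

The components of the usual strata were determined by Kontsevich and Zorich \cite{KZ} in the holomorphic case, and by Boissy \cite{Bo1} in the meromorphic case. Lee \cite{Lee} treated residueless strata of positive genus, with one case completed by Lee and Tahar \cite{LT}. Lee and Wong \cite{LW} extended this to generalized strata. For the usual strata, components have also been classified in some coverings: by Boissy \cite{Bo2} for marked horizontal separatrices, and by Calderon and Salter \cite{CS} for holomorphic strata of genus $g\geq5$ over Teichm\"uller space. The homomorphism from the fundamental group of a locus of fixed residues to that of the stratum is discussed, in genus zero, by Chen, Mullane, Salter and Tahar \cite{CMST}.

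\subsection{Main results}

\begin{definition}
A component of a generalized stratum of positive genus is \emph{hyperelliptic} if each of its surfaces has an involution that negates the differential and has a quotient of genus zero.
\end{definition}

The classification that we strengthen is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Bo1}, \cite[Theorem 1.6]{Lee}, \cite[Theorem 1.6]{LW}}]\label{known}
Let $g\geq3$. If all entries of $\mu$ are even, each of $\cH_g(\mu)$, $\cR_g(\mu)$ and $\cH_g^P(\mu)$ has two non-hyperelliptic components, distinguished by spin parity. Otherwise each has exactly one.
\end{theorem}

Our main result extends it to all covering spaces.

\begin{theorem}\label{main}
Let $g\geq3$, and let $\cH$ be a non-hyperelliptic component of $\cH_g(\mu)$. Then $\cH$ contains a unique non-hyperelliptic component $\cC$ of $\cR_g(\mu)$, and
\[
\pi_1(\cC)\longrightarrow\pi_1(\cH)
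\]
is surjective. Equivalently, in every connected covering of $\cH$, the residueless locus has exactly one non-hyperelliptic component.
\end{theorem}

\begin{corollary}\label{cor}
Let $g\geq3$, and let $P$ be any partition of the poles.
\begin{enumerate}
\item Each non-hyperelliptic component of $\cH^P_g(\mu)$ has the same monodromy group in $\operatorname{Mod}_{g,m+n}$ as the component of $\cH_g(\mu)$ containing it.
\item In every covering of $\cH_g(\mu)$, inclusion gives a bijection between the non-hyperelliptic components of the preimage of $\cH^P_g(\mu)$ and those of the covering.
\end{enumerate}
\end{corollary}

Part (2) applies to Teichm\"uller markings, level structures and marked separatrices. In the last case it transfers the classification in \cite{Bo2} to these generalized strata.

There is no condition on the number of poles. For example, $\cR_3(2n+4,-2^n)$ has dimension six for every $n$, while its ambient stratum has dimension $n+5$. Also, the residueless locus of $\cH$ can be disconnected in every genus, because it can have hyperelliptic components. So a Lefschetz connectedness theorem cannot hold for the whole locus.

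In genus one, Theorem \ref{main} fails already for the trivial covering: $\cR_1(2n,-2^n)$ has no non-hyperelliptic component, and $\cR_1(12,-3^4)$ has two in the same ambient component \cite{Lee,LT}. We do not know whether the theorem holds in genus two.

The proof takes place in the universal covering of $\cH$. We consider the boundary faces whose upper level is a torus with one zero and all the poles. To each we assign a component of the residueless locus, equivariantly for the deck group, and we show that all these components coincide. The residueless classification is used only to identify the resulting component.

\subsection{Outline of the paper}
\begin{itemize}
\item Sections \ref{s:flat} and \ref{s:faces} describe strip decompositions and boundary faces.
\item Section \ref{s:zero} proves a Lefschetz theorem for genus zero single-zero strata.
\item Section \ref{s:bubble} shows that one bubbled handle makes a path homotopic to a residueless path.
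\item Section \ref{s:torus} connects the faces whose upper level is a torus.
\item Sections \ref{s:nonhyp} and \ref{s:hyp} assign residueless components to these faces and compare them.
\item Section \ref{s:proof} proves Theorem \ref{main} and Corollary \ref{cor}.
\end{itemize}

\section{Flat surfaces and their diagrams}\label{s:flat}

In this section we recall horizontal strip decompositions; see \cite{St,BS,HKK,BMQS}. Our auxiliary strata may have zeroes of order $0$. They always have a zero and a pole, and all poles have order at least two. The letter $\cK$ denotes a connected covering of a component of such a stratum, and $N=2g+m+n-2$ is its dimension.

\subsection{Diagrams and flips}

A surface without horizontal saddle connections is a union of horizontal half-planes and $N$ horizontal strips. Its \emph{diagram} $G$ is the ribbon graph with a vertex for each pole and an edge for each strip, directed by the horizontal flow. This graph is connected, and its complement consists of one disk around each zero. Each strip $e$ is crossed by a unique saddle connection, its \emph{chord}. The periods $\zeta_e$ of the chords vary freely in the upper half-plane and parametrize an open cell of $\cK$. A diagram in $\cK$ will always come with its cell.

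We regard the disk around a zero of order $a$ as a polygon. Its $2a+2$ \emph{corners} correspond to the horizontal separatrices, and each lies at a vertex of $G$. Its $2a+2$ \emph{sides} correspond to the sectors between the separatrices. Every edge of $G$ accounts for two sides. The other sides belong to half-planes and are called \emph{free}. Each pole has at least two free sides.

A \emph{flip} of $e$ is the passage to an adjacent cell as the chord of $e$ turns through the horizontal direction. All other strips persist. The two ends of the chord move to the next sectors, in the same rotational sense. A chord that ended in one of these sectors is \emph{altered}: that end slides along the chord of $e$. So a flip alters at most two other chords.

A diagram is \emph{symmetric} if it has an involution $\iota$, which is the half-turn of a single polygon or an orientation-preserving exchange of two polygons, that exchanges the two sides of every edge. Flips preserve this property. In positive genus it characterizes hyperelliptic components of the usual strata. Indeed, an involution negating the differential persists on an open set exactly when it acts by $-1$ on the homology classes of all chords. In genus zero we take it as the definition of a hyperelliptic component.

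\subsection{Cutting strips}

Let $\tau$ be a set of horizontal strips on a surface $X\in\cK$, which may have horizontal saddle connections. Cut each of them along its middle line, and attach half-planes along the cuts. The result is the \emph{link} of $\tau$. It has the same zeroes as $X$, and the sides of $\tau$ have become free. In particular, a connected link in a symmetric diagram is symmetric.

We view $\tau$ as a ribbon graph on all $n$ vertices. The poles of the link correspond to the boundary components of $\tau$. We divide them into classes according to the connected components of $\tau$.

Strips persist under small deformations. Let $U_\tau$ be the connected space of all deformations of the pair $(X,\tau)$ in $\cK$. To recover $X$ from the link, one chooses a period in a half-plane for each strip of $\tau$. Thus $U_\tau$ is a bundle with convex fibers over a connected covering of the stratum of the link. For a disconnected link this stratum is a product.

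\begin{lemma}\label{cut}
Suppose that $\tau$ is a union of directed cycles. The residueless part of $U_\tau$ maps onto the locus of links whose residues add up to zero in each class. It is connected if that locus is.
\end{lemma}

\begin{proof}
For a fixed link, the vanishing of the residues prescribes the divergence of $(\zeta_e)_{e\in\tau}$ at each vertex. These affine equations are solvable exactly when the prescribed values add up to zero on each component of $\tau$. This is the stated condition on the link. By adding $i$ times a large positive circulation on $\tau$, we make all widths positive. So the map is open with nonempty convex fibers.
\end{proof}

\subsection{Existence of strips}

We will also use cells of the vertical strip decomposition, whose periods satisfy $\operatorname{Re}\zeta_e>0$.

\begin{lemma}\label{cone}
For each vertical cell there is a closed convex cone $C\subset\mathbb R^N$, containing no line, such that a surface in the cell has a horizontal strip if and only if $(\im\zeta_e)_e\notin C$.
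\end{lemma}

\begin{proof}
Cut along the chords, and along the horizontal ray from the zero in each vertical half-plane. As in \cite{Bo1}, each resulting piece lies above or below a broken line formed by a horizontal ray, some chords, and another horizontal ray. Define $C$ by requiring, in every piece, that the two rays have the same height, and that this height is maximal among the vertices of an upper piece and minimal among those of a lower piece. This is a closed convex cone. If it contains both $v$ and $-v$, all broken lines are horizontal, so $v=0$.

On $C$, every nonsingular leaf coming from a pole stays in one piece and lies in a half-plane. Outside $C$, some piece has a vertex beyond the height of one of its rays. The leaves coming from the pole at intermediate heights lie between two separatrices, so they are not in half-planes. The nonsingular ones therefore lie in strips.
\end{proof}

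The complement of such a cone in a linear subspace of dimension at least two is connected. This gives a short proof of the following fact, known in the settings of \cite{BS,BMQS}.

\begin{proposition}\label{flips}
Any two diagrams in $\cK$ are joined by flips.
\end{proposition}

\begin{proof}
This is clear for $N\leq1$, so we use induction and let $N\geq2$. The surfaces with a horizontal strip form a dense open set $U$. The cells for non-horizontal directions cover $\cK$. By Lemma \ref{cone}, applied after a shear, each meets $U$ in a connected set. Hence $U$ is connected. It is covered by the images of the spaces $U_{\{e\}}$. The diagrams in each of these are joined by flips, by induction applied to the link. Two overlapping images share a diagram.
\end{proof}

\section{The multi-scale compactification and its faces}\label{s:faces}

In this section we fix our language for degenerations. We use the real oriented blow-up of the space of multi-scale differentials \cite{BCGGM} along its boundary. It is an orbifold with corners whose interior is the stratum, so coverings extend to it. By \cite[Proposition 4.2]{CMZ}, the closure of a generalized stratum is smooth, is transverse to the boundary strata, and is described by a global residue condition. Hence we may use paths in the boundary when studying its components, in any covering.

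\subsection{Faces}

A \emph{face} of $\cK$ is a connected component of the locus of two-level points without horizontal nodes. A point of a face consists of an upper level, a lower level up to positive scaling, and a prong-matching. So a face covers the product of the parameter spaces of the two levels, and the levels can be moved independently.

\begin{definition}
A face is \emph{regular} if its upper level is connected, has positive genus, and contains all marked poles. It is \emph{full} if, in addition, its lower level is connected and contains all marked zeroes.
\end{definition}

On a regular face there is no residue condition on the lower level. A point of the face is in the closure of the residueless locus exactly when its upper level is residueless.

Let $\tau$ be a nonempty proper set of edges of a diagram $G$. Shrinking the chords outside $\tau$ leads to a face $\Phi(\tau)$. Its upper level has diagram $\tau$, and its lower level is the link of $\tau$, where components without strips are omitted. Conversely, near a point of a face whose levels have diagrams $G$ and $D$, all strips persist and form a diagram $G\cup D$. We will use the following rule.
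\begin{equation}\label{rule}
\begin{gathered}
\text{$\Phi(\tau)$ is unchanged by a flip of an edge outside $\tau$,}\\
\text{and by a flip of an edge of $\tau$ that alters no chord outside $\tau$.}
\end{gathered}
\end{equation}
Indeed, either flip can be performed while the chords outside $\tau$ remain arbitrarily short.

We write $\Psi\leq\Phi$, and say that $\Psi$ is \emph{below} $\Phi$, if $\Psi=\Phi$ or if $\Psi$ is reached by degenerating the upper level of $\Phi$ into two levels and then smoothing the lower level transition. For example, $\Phi(\tau')\leq\Phi(\tau)$ if $\tau'\subset\tau$. The faces strictly below a regular face come from the faces of the universal covering of its upper stratum. A regular face below a full face is full.

Suppose that some level is a sphere. Its projectivized stratum is a space $\mathcal M_{0,k}$. In the universal covering, its one-node degenerations correspond to isotopy classes of essential simple closed curves, and disjoint curves can be pinched together. A curve surrounding only zeroes sends them to a lower level, and a curve surrounding only poles sends them to an upper level. We specify a curve around two points by an arc joining them. On a four-punctured sphere, any two arcs between two given punctures are joined by a sequence of such arcs in which consecutive ones are disjoint.

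\subsection{Components of the usual strata}\label{ss:boissy}

We use the following results of \cite{Bo1}. In genus one, a component is determined by its \emph{rotation number}, the greatest common divisor of the orders of the singularities and the indices of a symplectic basis. It divides the index of every nonseparating simple closed curve. Every common divisor of the orders occurs, except $d$ in $\cH_1(d,-d)$. If all orders are even, rotation numbers $1$ and $2$ give different spin parities. In genus at least two, with total pole order greater than two, the non-hyperelliptic components are as in Theorem \ref{known}. Finally, the curve around a node with $k$ prongs has index $\pm k$.

\section{Genus zero single-zero strata}\label{s:zero}

The goal of this section is the following base case.

\begin{proposition}\label{sphere}
Let $\cK$ cover a genus zero stratum with one zero. Let $P$ have classes of sizes $(3,1,\dots,1)$ or $(3,2,1,\dots,1)$. Then the preimage of $\cH_0^P(\mu)$ in $\cK$ is nonempty and connected.
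\end{proposition}

We use the Lefschetz theorem of Goresky and MacPherson \cite[Part II, \S1.2]{GM} in the following form. Let $M$ be a smooth connected variety of dimension at least two, and let $F$ be a morphism with finite fibers from $M$ to a projective space. For a sufficiently small metric neighborhood $L_\delta$ of any hyperplane $L$, the set $F^{-1}(L_\delta)$ is nonempty and connected, and its fundamental group surjects onto $\pi_1(M)$.

\begin{proof}[Proof of Proposition \ref{sphere}]
We may projectivize. For a set $A$ of poles, let $M_A$ be the locus where all residues outside $A$ vanish. It has dimension $|A|-2$. Suppose that $|A|\geq4$ and that $M_A$ is nonempty and connected. Choose $S\subset A$ with one or two elements, and let $M'\subset M_A$ be defined by $\sum_{p\in S}\res_p\omega=0$. We compare $M'$ with $M_A$.

\emph{Step 1: a map to projective space.} Put the zero at $t=\infty$. Let $t_p$ be the coordinate of the pole $p$, and let $c_p(t-t_p)^{-b_p}dt$ be the leading term of $\omega$ there. The functions
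\[
\res_p\omega,\qquad c_p(t_p-t_q)^{1-b_p}\qquad(p\in S,\ q\text{ any other pole})
\]
are linear in $\omega$ and independent of the affine coordinate. They define a map $F$ from $M_A$ to a projective space, with finite fibers, and $M'=F^{-1}(L)$ for a hyperplane $L$.

This map extends to the multi-scale compactification. To see this near a boundary point, normalize $t_p=0$ and $t_q=1$, where $p$, $q$ and the zero project to distinct points of the component containing $p$. Then $c_p$ is the scale of that level times a unit, and $1/t_{q'}$ is regular for every $q'\neq p$. Dividing by the scale of the highest level that meets $S$ gives the extension.

Let $Z$ be the preimage of $L$ in the real blow-up. It has a neighborhood that deformation retracts onto it, and this neighborhood contains $F^{-1}(L_\delta)$ for small $\delta$. Hence the preimage of $Z$ in any connected covering is nonempty and connected. Moreover, $Z$ is the union of the closure of $M'$ and some \emph{extra} boundary divisors. They are those on which the residues at the poles of $S$, on the highest level meeting $S$, have identically zero sum.

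\emph{Step 2: the boundary.} There are no horizontal nodes. A boundary divisor has one lower component, and each upper component is a sphere with a single zero and at least two poles. Such a differential is not exact: a primitive would have degree $\sum(b_p-1)$, but local degree $\sum b_p-1$ at the zero. So each upper component contains at least two poles of $A$. It follows that, on each level, the residues at the poles in $A$ and at the nodal poles are constrained only by the residue theorem on each component.

\emph{Step 3: $|S|=1$.} By Step 2 there are no extra divisors. So the preimage of $M'=M_{A\setminus S}$ in any connected covering of $M_A$ is nonempty and connected. Starting with the set of all poles, and removing one at a time, proves the proposition for $(3,1,\dots,1)$. It also proves the same statement for every $M_A$ with $|A|\geq3$.

\emph{Step 4: $|S|=2$ and $|A|=5$.} A divisor is extra exactly when it has an upper component $E$ whose poles in $A$ are precisely those of $S$. This component is rigid up to scaling.

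If $E$ is the only upper component, the lower level lies in a space $M_{A'}$, where $A'$ consists of $A\setminus S$ and the node. The closure of $M'$ is given there by the vanishing of the residue at the node. By Step 3, it meets every face over this divisor in a nonempty connected set.

From any other extra face, scaling $E$ by a real factor tending to infinity leads to a well-defined face of this first kind. This deformation preserves the closure of $M'$. Thus each extra face determines one component of the preimage of $M'$, and meets no other.

At a general corner between two extra faces, $S$ lies above both level transitions. The two components $E$ agree, since otherwise a middle component would be exact, contrary to Step 2. Scaling $E$ at the corner shows that the two faces determine the same component. As the preimage of $Z$ is connected, so is that of $M'$.
\end{proof}

\section{Directed cycles and bubbling a handle}\label{s:bubble}

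Throughout this section, strata have a single zero. We first deform paths so that they carry many directed cycles, and then apply Proposition \ref{sphere} to the links of these cycles.

\subsection{Surfaces with many directed cycles}

Fix a partition $P$ of the poles. Identifying the vertices in each class turns a diagram into a directed graph with first Betti number
\begin{equation}\label{rank}
r=2g+\sum_{A\in P}(|A|-1).
\end{equation}
A set of strips is \emph{cyclic} if it becomes a union of directed cycles after this identification. Its \emph{rank} is the first Betti number of that union. Let $W_j\subset\cK$ be the open set of surfaces with a cyclic set of rank at least $j$.

\begin{proposition}\label{cycles}
The set $W_r$ is nonempty, and $W_j$ is connected for $j\leq r-1$.
\end{proposition}

\begin{proof}
Since $W_0=\cK$, we start with $W_1$. Call a surface \emph{balanced} if, for each class, the sum of the periods around its poles is real. The widths of its horizontal strips then form a circulation on the quotient graph. So a balanced surface with a strip lies in $W_1$.

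In a vertical cell $G$, being balanced means that $v=(\im\zeta_e)$ lies in an $r$-dimensional subspace $V$. Let $Z(G)$ be the part of the cell with $v\in V\setminus C$. By Lemma \ref{cone}, $Z(G)\subset W_1$. It is nonempty for $r\geq1$ and connected for $r\geq2$.

Let $r\geq2$, and let $G'$ be a flip of $G$ at $e$. The subspace $V\cap\{v_e=0\}$ contains a line, so it contains a vector outside $C$. Take this vector as $v$, and set $\zeta_e=\varepsilon$. The upper level obtained for $\varepsilon=0$ still has a directed cycle of strips. For small $\varepsilon$, this cycle persists while we turn $\zeta_e$ through the angle $\pi$ in the sense of the flip. The final surface is balanced and lies in $G'$. By Proposition \ref{flips}, all the sets $Z(G)$ lie in one component of $W_1$.

Any point of $W_1$ can be perturbed into a horizontal cell. Choose a directed simple cycle $c$, and deform to $\zeta_e=i$ on $c$ and $\zeta_e=1$ elsewhere. This limit exists because it lies in a slightly rotated cell. It is balanced and retains the strips of $c$. After perturbing real parts, it lies in some $Z(G)$. So $W_1$ is connected.

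We now use induction on $r$. Cut along a directed simple cycle $c$, and put into one class all poles of the link that come from classes visited by $c$. This contracts $c$ in the quotient graph. So it lowers $r$ by one, and $W_j$ corresponds on $U_c$ to $W_{j-1}$ for the link. Hence $W_r$ is nonempty, and $U_c\cap W_j$ is connected for $1\leq j\leq r-1$. If a surface carries two cycles $c,c'$, the same argument shows that $U_{c\cup c'}$ meets $W_r$. Since the spaces $U_c$ cover the connected set $W_1$, the proposition follows.
\end{proof}

From now on, $P$ is the finest partition. If $\tau$ is cyclic of rank $j$, the number \eqref{rank} for its link, with its classes, equals $2g-j$. For $j=2g-1$, the link is therefore a sphere with classes $(2,1,\dots,1)$. The corresponding generalized stratum is nonempty \cite[Proposition 3.8]{CC}, and genus zero strata are connected. Lemma \ref{cut} now gives the following.

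\begin{corollary}\label{exist}
If $\tau$ is cyclic of rank $2g-1$, then $U_\tau$ contains residueless surfaces. In particular, so does $\cK$ when $g\geq1$.
\end{corollary}

\subsection{Bubbling a handle}

Let $X$ have a single zero of order $a-2$, and let $x\in X$ be a regular point. Attach a lower level in $\cH_0(a,-2,-a)$ at $x$ and at the zero. This is a degenerate form of bubbling a handle \cite{KZ}, and we call the resulting faces \emph{bubble faces}.

\begin{proposition}\label{bubble}
Let $\Phi$ be a bubble face of the universal covering of a single-zero component, with upper level of genus $h\geq1$. All points of $\Phi$ with residueless upper level lie in the closure of one component of the residueless locus.
\end{proposition}

\begin{proof}
Forgetting $x$ and the lower level makes $\Phi$ a bundle with connected fibers over a connected covering $\cK$ of a genus $h$ component. The fiber over a residueless surface $X$ lies in the closure of one residueless component $\kappa(X)$. This is locally constant in $X$, and we must show that it is constant.

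Let $\tau$ be a cyclic set on a surface of $\cK$, and put $x$ inside a horizontal half-plane at a pole $p$. This creates a new strip, which is a loop at $p$. Together with $\tau$, it gives a cyclic set $\tau^+$ on the nearby surfaces of genus $h+1$. The link of $\tau^+$ has the same genus as that of $\tau$. It has one more pole, in the class of the component of $\tau$ containing $p$. Every path in $U_\tau$ lifts to $\Phi$ with $x$ in this half-plane, and can then be pushed into $U_{\tau^+}$. By Lemma \ref{cut} and Proposition \ref{sphere}, we obtain:
\begin{itemize}
\item[$(*)$] Suppose that the link of $\tau$ is a sphere with classes $(2,1,\dots,1)$ or $(2,2,1,\dots,1)$, and that the component containing $p$ gives a class of size two. Then the residueless part of $U_{\tau^+}$ is connected, and lies in $\kappa(X)$ for every residueless $X\in U_\tau$.
\end{itemize}

For $\tau$ of rank $2h-1$, this and Corollary \ref{exist} define a component $\kappa(U_\tau)$. These spaces $U_\tau$ cover $W_{2h-1}$, which is connected. Every residueless surface enters $W_{2h-1}$ after a small rotation, since its widths then form a positive circulation on its diagram. So it suffices to prove $\kappa(U_{\tau_1})=\kappa(U_{\tau_2})$ for two distinct cyclic sets of rank $2h-1$ in one diagram.

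The nonnegative circulations on this diagram form a polyhedral cone of dimension $2h$, with support $\tau=\tau_1\cup\tau_2$. The sets $\tau_i$ are supports of facets. Facets are connected through faces of codimension two. So we may assume that $\tau_1$ and $\tau_2$ contain a common cyclic set $\tau_0$ of rank $2h-2$. By \eqref{rank}, there are three possibilities for its link.

If it is a sphere with classes $(3,1,\dots,1)$, the residueless part of $U_{\tau_0}$ is already connected. If it is a sphere with classes $(2,2,1,\dots,1)$, we apply $(*)$ to $\tau_0$.

Otherwise it is a torus, and all classes are singletons. Its diagram has one complementary disk, so the two cycles $\tau_i\setminus\tau_0$ are independent in the homology of the torus. Hence they share a vertex. Choose $p$ in the corresponding component of $\tau_0$. For both $i$, this pole lies in the component of $\tau_i$ with two boundary components. Put $x$ in a half-plane at $p$. The set $\tau^+$ has rank $2h+1$, so $U_{\tau^+}$ contains a residueless surface by Corollary \ref{exist}. This surface lies in both $U_{\tau_1^+}$ and $U_{\tau_2^+}$, and $(*)$ finishes the proof.
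\end{proof}

\section{Faces with an upper level of genus one}\label{s:torus}

In this section, no residue conditions are imposed. A \emph{$T_k$-face} is a regular face whose upper level is a torus with $k$ zeroes, nodes included. A \emph{chain} is a sequence of $T_1$-faces in which consecutive terms are below a common $T_2$-face.

\begin{proposition}\label{chain}
Suppose that $g\geq2$, or that $g=1$ and $m\geq3$. Then $\cK$ has $T_1$-faces, and any two are joined by a chain. If $g\geq2$, the $T_2$-faces of the chain can be taken to be full.
\end{proposition}

\begin{proof}
We use induction on $2g+m$. A \emph{collapse} is a face $\Phi(G-f)$, where the chord of $f$ joins distinct zeroes if $m\geq2$, and $f$ is not a bridge of $G$ if $m=1$. It is regular, and passing to its upper level lowers $2g+m$ by one. Every diagram gives a collapse, and every $T_1$-face is below one.

Call two collapses \emph{related} if some regular face is below both. By induction, it suffices to show that this relation connects all collapses. The assertion about full faces follows because for $g\geq2$ the induction merges all zeroes before lowering the genus.

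\emph{Case $m=1$.} A diagram has at least $2g\geq4$ edges that are not bridges. So by \eqref{rule}, two diagrams related by a flip share a collapse. It remains to compare two such edges $f,f'$ of one diagram $G$.

If $G-f-f'$ is disconnected, insert between them an edge lying on a cycle of $G-f-f'$. We may therefore assume that $G-f-f'$ is connected. If it has positive genus, the collapses are related.

Otherwise $g=2$, and the upper level of $\Phi(G-f-f')$ is a sphere with three zeroes. The lower diagram is a path with edges $f,f'$. Move the upper level so that the two zeroes corresponding to the ends of this path are close together. We obtain a diagram $G_1$ with an edge $e$ separating their disks. Both $G_1-f-e$ and $G_1-f'-e$ are connected of genus one. So both collapses are related to that of $e$.

\emph{Case $m\geq2$.} Two chords in one diagram that join different pairs of zeroes give related collapses. Two chords that join the same pair $z_1,z_2$ span a lower level $\Sigma$, which is a sphere with zeroes $z_1,z_2$ and two poles $q_1,q_2$. The same kind of sphere is spanned by a chord from $z_1$ to $z_2$ and a closed chord whose flip alters it. By Proposition \ref{flips}, it thus suffices to compare two collapses given by arcs $f,f'$ from $z_1$ to $z_2$ in such a sphere. We may assume that the arcs are disjoint. They then bound two disks, one containing each pole.

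Suppose that $m\geq3$. Some chord on the upper level joins a node, say $q_1$, to a third marked zero $z_3$. Shrink it and absorb it into $\Sigma$. The disk that contained $q_1$ now contains $z_3$ and one pole. Choose an arc $f''$ from $z_3$ to $z_1$ in that disk. Pinching the curve around $f\cup f''$, or around $f'\cup f''$, gives a regular face. So $f''$ is related to both $f$ and $f'$.

Suppose that $m=2$, so that $g\geq2$. If the face with lower level $\Sigma$ is regular, we are done. Otherwise its dual graph is a tree, and we may assume that the upper component at $q_1$ has positive genus. Shrink the chord of an edge of that component that is not a bridge, and absorb it into $\Sigma$. This replaces $q_1$ by two poles $q_+,q_-$ attached to one upper component. Choose an arc $f''$ from $z_1$ to $z_2$ in their disk, separating $q_+$ from $q_-$. One side of $f\cup f''$ contains $q_2$ and one of $q_\pm$. Pinching the curve around these two poles gives a regular face, with upper genus $g-1$, below both collapses. The same holds for $f'$ and $f''$.
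\end{proof}

\section{Non-hyperelliptic lower levels}\label{s:nonhyp}

From now on, $\cH$ is as in Theorem \ref{main}. We assume $n\geq2$, since there is no residue condition for $n=1$. Let $\tH$ be the universal covering, with its boundary, and let $\tR$ be the closure of its residueless locus. In this section we assign components of $\tR$ to the following faces.

\begin{definition}
A face of $\tH$ is \emph{good} if it is full and its lower level lies in a non-hyperelliptic component.
\end{definition}

A regular face below a good face is good, since connected links in symmetric diagrams are symmetric.

\subsection{Lower levels that contain a bubble}

\begin{proposition}\label{fine}
Let $\Phi$ be a good $T_1$-face or $T_2$-face. Suppose that its lower level has genus at least two, or has genus one and rotation number one. Then $\Phi$ meets at most one component of $\tR$.
\end{proposition}

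\begin{proof}
We first degenerate the lower level. Its total pole order is at least six. Take a surface $Y$ with the same poles, one zero, and genus smaller by one. Bubble a handle as in Section \ref{s:bubble}. If $m>1$, also break up the zero, by attaching a sphere with all the marked zeroes at a still lower level.

The smoothing is in a non-hyperelliptic component, because a limit of hyperelliptic involutions would exchange the two nodes of the bubble, whose numbers of prongs differ. The curve around $x$ has index $\pm1$. So in genus one the rotation number is one. In higher genus the spin parity, when defined, is that of $Y$, and it can be chosen freely. By Section \ref{ss:boissy}, the lower level of $\Phi$ can be moved to such a degenerate surface.

Take a path in $\Phi$ between two points of $\tR$. Up to homotopy, it first moves the lower level to this degenerate position, then moves only the upper level, and finally moves only the lower level. The first and last parts lie in $\tR$.

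Along the middle part, smooth the transition between the upper level and $Y$ slightly, keeping the endpoints residueless. If we ignore the sphere that breaks up the zero, this is a path in a bubble face. By Proposition \ref{bubble}, it is homotopic to a residueless path. The homotopy lifts after breaking up the zero, and breaking up the zero of a residueless surface gives points of $\tR$.
\end{proof}

By Corollary \ref{exist}, a good $T_1$-face $\Phi$ therefore meets exactly one component of $\tR$. We denote it by $\kappa(\Phi)$.

\subsection{Reducing the rotation number}

For $g=3$, a full $T_2$-face has a lower level of genus one. Its pole orders $b,c$ satisfy $b+c=a$, where $a=\sum a_i\geq8$. It is hyperelliptic exactly when its rotation number is $a/2$. We refer to these pole orders and this rotation number as those of the face.

\begin{lemma}\label{triangle}
Let $g=3$, and let $\Psi$ be a full $T_2$-face with pole orders $b,c$ and rotation number $\rho$. Let $Q$ be a multiple of $\rho$ with $0<Q<b$. Any two $T_1$-faces below $\Psi$ are joined by a chain through full $T_2$-faces of the following two kinds:
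\begin{enumerate}
\item the rotation number divides $\gcd(Q,c-1)$;
\item the pole orders are $Q+1$ and $a-Q-1$, and the rotation number divides $\gcd(Q+1,c-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $T_1$-faces below $\Psi$ are the collapses of its upper level. As in the proof of Proposition \ref{chain}, we may assume that the two faces come from one middle sphere $\Sigma$. This sphere has two poles $q_1,q_2$, and two zeroes $y,z$ attached to the lower poles of orders $b,c$ respectively. We may further assume that the faces are given by disjoint arcs $e,e'$ from $q_1$ to $q_2$. One complementary disk contains $y$, and the other contains $z$.

The lower level degenerates to a sphere in $\cH_0(Q-1,b-Q-1,-b)$, lying above a sphere with all the marked zeroes and with poles of orders $Q+1$, $b-Q+1$, $c$. Indeed, the smoothing of such a pair has a curve of index $Q$. By the choice of prong-matching, the index of a dual curve can be any class modulo $\gcd(Q,b)$. So rotation number $\rho$ occurs, and this determines the component.

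Absorb the first of these spheres into $\Sigma$. Then $y$ is replaced by two zeroes $y_1,y_2$, with $Q$ and $b-Q$ prongs. Choose an arc $e''$ from $q_1$ to $q_2$ in their disk, separating them. After possibly exchanging $e$ and $e'$, the arcs $e,e''$ are disjoint from an arc joining $y_1$ to $z$. Similarly, $e'',e'$ are disjoint from an arc joining $y_2$ to $z$. Colliding the zeroes along these two arcs gives the two $T_2$-faces of a chain.

In the lower level of the first, the curves around $y_1$ and $z$ are nonseparating, with indices $\pm Q$ and $\pm(c-1)$. In the lower level of the second, the curve around $z$ is nonseparating, and $y_1$ gives a pole of order $Q+1$.
\end{proof}

\begin{proposition}\label{goodedge}
All $T_1$-faces below a good $T_2$-face $\Psi$ have the same value of $\kappa$.
\end{proposition}

\begin{proof}
The corner between $\Psi$ and a $T_1$-face $\Phi\leq\Psi$ contains points with residueless top level. By transversality, $\kappa(\Phi)$ meets $\Psi$. So Proposition \ref{fine} applies unless $g=3$ and the rotation number $\rho$ is at least two.

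In that case we use induction on $\rho$. We have $a\geq3\rho$ and $a\geq8$, hence $a>2\rho+2$. Every face used below has rotation number at most $\rho+1<a/2$, and is therefore good.

Apply Lemma \ref{triangle} with $b\geq c$ and $Q=\rho$. Since $\rho\mid c$, faces of the first kind have rotation number one. It remains to treat a face with a pole of order $\rho+1$ and rotation number $\rho'\mid\rho+1$. By induction, we may assume $\rho'=\rho+1$.

Apply the lemma to this face with $c=Q=\rho+1$. Again faces of the first kind have rotation number one. Those of the second kind have a pole of order $\rho+2$ and rotation number $\rho''\mid\gcd(\rho+2,\rho)$. Induction applies unless $\rho''=\rho=2$.

In the remaining case, both $\rho=2$ and $\rho'=3$ divide $a$, so $a\geq12$. Apply the lemma once more, with $c=Q=4$ and $b=a-4$. Since $\gcd(4,3)=\gcd(5,3)=1$, all resulting faces have rotation number one.
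\end{proof}

\begin{corollary}\label{good}
For any good face $\Phi$, all $T_1$-faces below $\Phi$ have the same value of $\kappa$, which we denote by $\kappa(\Phi)$. If $\Psi\leq\Phi$ is regular, then $\kappa(\Psi)=\kappa(\Phi)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{chain} to the upper level of $\Phi$, unless $\Phi$ is already a $T_1$-face or a $T_2$-face. Then use Proposition \ref{goodedge}.
\end{proof}

\section{Hyperelliptic lower levels}\label{s:hyp}

Let $\Phi$ be a full $T_1$-face or $T_2$-face that is not good. Its residueless points may lie in hyperelliptic components. We therefore define $\kappa(\Phi)$ by means of nearby good faces.

\subsection{Asymmetric edges}

Let $G$ and $D$ be diagrams of the upper and lower levels, in the universal coverings of their strata. We have $m\leq2$. Since $g\geq3$, the diagram $D$ has at least $m+2$ edges.

The free sides of $D$ correspond to the sides of $G$. So the involution $\iota$ of $D$ acts on the polygons of $G$, as a half-turn or an exchange. The quotient of their boundary is a circle $O$. We call its vertices \emph{positions}; a position is a pair of corners exchanged by $\iota$.

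Each edge of $D$ joins the two corners of a position. Flipping it either moves it to a neighboring position, or exchanges it with another edge at the same position. Thus the edges of $D$ can be moved to arbitrary positions. In a flip of $f\in G$, the ends of its chord cross two corners. If $D$ has no edge at the positions of these corners, the corresponding flip of $G\cup D$ alters no chord of $D$ and induces the given flip of $G$.

Call an edge of $G$ \emph{symmetric} if $\iota$ exchanges its sides. Since $\cH$ is non-hyperelliptic, $G$ has an asymmetric edge $e$. Its two sides cut $O$ into two arcs. We say that $D$ \emph{bypasses} $e$ if $(G-e)\cup D$ is connected.

This is automatic unless $e$ is a bridge of $G$. For a bridge, the component of $G-e$ containing a corner changes exactly across the sides of $e$. So $D$ bypasses $e$ precisely when it has an edge in a particular one of the two arcs, which we call $I(e)$. One component of $G-e$ has all its corners over $I(e)$. As that component has a free side, $I(e)$ contains at least two positions.

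\begin{definition}
A set $\sigma$ of at most $m+1$ edges of $G\cup D$ is \emph{admissible} if its complement is connected, it contains an asymmetric edge of $G$, and, when $m=2$, it contains an edge of $D$.
\end{definition}

The complement $\tau$ of an admissible set has genus at least $g-2\geq1$. Here we use that, for $m=2$, the chords of $D$ join the two zeroes. The link of $\tau$ is connected. It is not symmetric, since the only possible involution is $\iota$. So $\Phi(\tau)$ is good, and we put $\kappa[\sigma]=\kappa(\Phi(\tau))$. By Corollary \ref{good}, nested admissible sets have the same value.

If $D$ bypasses $e$, define
\[
\kappa(G,e,D)=\begin{cases}\kappa[\{e\}]&\text{if }m=1,\\ \kappa[\{e,d\}]&\text{if }m=2,\end{cases}
\]
where $d\in D$ is chosen to make the set admissible. Two choices $d,d'$ give the same value if $\{e,d,d'\}$ is admissible. Otherwise they are the only edges in $I(e)$, and we compare both with a third edge.

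\subsection{Independence of choices}

\begin{lemma}\label{indD}
The component $\kappa(G,e,D)$ is independent of $D$.
\end{lemma}

\begin{proof}
Consider a flip of $d_0$ between two diagrams that bypass $e$. If $\{e,d_0\}$ is admissible, its complement is unchanged. Otherwise $e$ is a bridge, and $d_0$ is the only edge in $I(e)$ and stays there. The flip then alters neither the chord of $e$ nor another chord of $D$. In both cases, \eqref{rule} shows that the value is unchanged.

It remains to show, for a bridge $e$, that the diagrams bypassing $e$ are connected by flips. If $D$ has no edge in $I(e)$, its edges are linearly ordered along the other arc. Push the first or the last edge outward until it enters $I(e)$, and call the results $D^-$ and $D^+$. The two pushes commute, because neither alters the chord of the other edge. So $D^-$ and $D^+$ are joined through diagrams that bypass $e$.

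Let $D'$ be a flip of $D$. If $D'$ bypasses $e$, it equals $D^-$ or $D^+$. Otherwise the flip involves one edge or two consecutive edges. Since $D$ has at least three edges, the first or the last is not involved, and its push commutes with the flip. So any sequence of flips can be replaced by one through diagrams that bypass $e$. Proposition \ref{flips} completes the proof.
\end{proof}

We now write $\kappa(G,e)$ for this component.

\begin{lemma}\label{indflip}
Let $G'$ be a flip of $G$ at $f$, and let $e$ be asymmetric. If $f=e$ or $f$ is symmetric, then the corresponding edge $e$ of $G'$ is asymmetric, and $\kappa(G,e)=\kappa(G',e)$.
\end{lemma}

\begin{proof}
In both cases, the sides of $e$ keep distinct images in $O$.

If $f=e$, the flip crosses one position in each of the two arcs. Put all edges of $D$ at an uncrossed position, chosen in $I(e)$ if $e$ is a bridge. Then the complement of the admissible set defining $\kappa(G,e)$ is unchanged.

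If $f$ is symmetric, each of the two positions next to its sides joins the endpoints of $f$. The flip crosses only one of these positions. Put an edge of $D$ at the other. If $e$ is a bridge, put a second edge at an uncrossed position of $I(e)$. Put the remaining edges at uncrossed positions. Then $\{e,f\}$, together with a remaining edge of $D$ if $m=2$, is admissible. Its complement is unchanged by the flip.
\end{proof}

\begin{lemma}\label{inde}
If $e,e'$ are asymmetric edges of $G$, then $\kappa(G,e)=\kappa(G,e')$.
\end{lemma}

\begin{proof}
Suppose that $(G-e-e')\cup D$ is connected for some $D$. At most two edges of $D$ are needed for this. So $e$ and $e'$ lie in a common admissible set, and we are done.

Otherwise some nonempty proper union $K$ of components of $G-e-e'$ has an $\iota$-invariant set of corners. The sides of the edges leaving $K$ then form a nonempty invariant set. Since $e$ and $e'$ are asymmetric, $\iota$ exchanges the sides of $e$ with those of $e'$.

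The two resulting arcs of $O$ consist of the corners of $K$ and of its complement. Both contain free sides, so each has at least two positions. Hence a flip of $e$ does not alter the chord of $e'$. Choose $D$ bypassing $e'$ and avoiding the crossed positions. By \eqref{rule}, the flip preserves $\kappa(G,e')$. It preserves $\kappa(G,e)$ by Lemma \ref{indflip}. After the flip, $\iota$ no longer exchanges the sides of $e$ with those of $e'$, so the first case applies.
\end{proof}

By these lemmas and Proposition \ref{flips}, $\kappa(G,e)$ depends only on $\Phi$. We define $\kappa(\Phi)$ to be this component.

\begin{proposition}\label{hypedge}
If $\Psi$ is a full $T_2$-face that is not good, then $\kappa(\Phi)=\kappa(\Psi)$ for every $T_1$-face $\Phi\leq\Psi$.
\end{proposition}

\begin{proof}
Choose diagrams $G,D$ for $\Psi$ such that $\Phi=\Phi(G-f)$. If $f$ is asymmetric, $\Phi$ is below the good face that defines $\kappa(G,f)$, and Corollary \ref{good} applies. If $f$ is symmetric, $\Phi$ has the symmetric lower diagram $D\cup\{f\}$. Choose $D$ to bypass an asymmetric edge of $G$. The same admissible set then defines both $\kappa(\Phi)$ and $\kappa(\Psi)$.
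\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $T_1$-face $\Phi$ of $\tH$ is full, and we have assigned to it a component $\kappa(\Phi)$ of $\tR$. By Propositions \ref{chain}, \ref{goodedge} and \ref{hypedge}, this component does not depend on $\Phi$. The assignment commutes with deck transformations, so the component is invariant under $\pi_1(\cH)$. Its interior is therefore the whole preimage of a component $\cC$ of $\cR_g(\mu)$. This says that $\pi_1(\cC)\to\pi_1(\cH)$ is surjective.

The constructions above provide at least one good $T_1$-face. The closure of $\cC$ contains all points of that face with residueless upper level, and their lower levels fill a non-hyperelliptic component. If $\cC$ were hyperelliptic, its involutions would converge to hyperelliptic involutions on all these lower levels. So $\cC$ is non-hyperelliptic.

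Thus each non-hyperelliptic component of $\cH_g(\mu)$ contains such a component $\cC$. By Theorem \ref{known}, these are all the non-hyperelliptic components of $\cR_g(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\cC^P$ be the component of $\cH_g^P(\mu)$ containing $\cC$. It is non-hyperelliptic, and the surjection $\pi_1(\cC)\to\pi_1(\cH)$ factors through $\pi_1(\cC^P)$. By Theorem \ref{known}, every non-hyperelliptic component of $\cH_g^P(\mu)$ arises in this way. Both assertions follow from the surjectivity of $\pi_1(\cC^P)\to\pi_1(\cH)$.
\end{proof}

\end{document}
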